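\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{a4}

\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\DeclareMathOperator{\SF}{SF}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\TMF}{TMF}
\DeclareMathOperator{\Dis}{Dis}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{proof}
 {\begin{trivlist} \item[\hskip \labelsep {\bf Proof.}]}
 {\hfill$\Box$\end{trivlist}}

\begin{document}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Equisingularity, Milnor Fibres and the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Houston proved that the image of a good family of corank $1$ maps from $n$-space to $(n+1)$-space is Whitney equisingular if its $\mu_I^*$-sequence is constant. We give a direct proof. We write down $n+1$ functions on the $(n+2)$-dimensional target of the family and obtain the Whitney conditions from the maximum principle on their common level sets. No multiple point spaces, polar multiplicities or earlier numerical criteria for equisingularity are needed.

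We also prove, by inclusion--exclusion, the formula for the Euler characteristic of a Milnor fibre on which Houston's argument was built.
\end{abstract}

\section{Introduction}
Equisingularity theory seeks to recognize a well-behaved family from numbers attached to its members. The model result is that of Teissier \cite{cargese}: a family of isolated hypersurface singularities satisfies the Whitney conditions if the Milnor numbers of its generic plane sections are constant. The image of a map $f:(\C^n,0)\to(\C^{n+1},0)$ usually has non-isolated singularities, and there the natural substitutes are the image Milnor numbers $\mu_I^1(f),\dots,\mu_I^{n+1}(f)$.

Houston's paper \cite{houston} has two main theorems. Its Theorem~7.9 says that, for a good unfolding of a corank $1$ map, constancy of these numbers makes the image Whitney equisingular. Its Theorem~2.8, which is used to prove this, compares the Euler characteristics of the general and special fibres of a function. We prove both, independently of each other and with no additional hypotheses. Most of the work concerns equisingularity.

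The existing routes to that theorem are long. Houston first shows, using \cite{excellent}, that the unfolding is excellent and that the Milnor numbers of its multiple point spaces are constant. Alternating homology converts these numbers into Euler characteristics of strata, and hence into the Euler characteristic of the Milnor fibre. He then applies the criterion of \cite{families}, which rests on Massey's characteristic polar cycles, the Segre numbers of Gaffney and Gassler \cite{gg}, and Teissier's characterization of the Whitney conditions. Gim\'enez Conejero and Nu\~no-Ballesteros \cite{gn2} later obtained the theorem together with its converse. They use excellence, a L\^e--Greuel formula and Gaffney's theorem \cite{polar} on the polar multiplicities of all the stable types. Each proof therefore ends by invoking another numerical criterion for equisingularity.

Our method is to prove the required estimate directly. Let $g(y,t)$ define the image of the family. For a generic nilpotent matrix $M$ we differentiate $g$ along the vectors $y,My,\dots,M^ny$. This gives a map $q:\C^{n+2}\to\C^{n+1}$ whose zeros detect the critical points of $g$ on all the planes of a flag at once. The hypothesis keeps these zeros inside the image, and transversality then gives $|\partial_tg|\le C|q|$ on a small sphere. Since $q$ has fewer components than variables, each of its level sets reaches the sphere, so the inequality holds in the ball. A calculation with resultants passes it on to every stratum. The results we quote are the normal forms of stable corank $1$ maps, the count of critical points by which image Milnor numbers are shown to exist, resolution of singularities, and the fact that Verdier's condition implies Whitney's.

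The plan of reaching the strata through an inequality for $g$ comes from \cite{gg,families}. The advantage of having one function fewer than the number of variables is also behind Teissier's principle of specialization of integral dependence, see \cite[Section~1.3]{gg}. What we add is the explicit choice of $q$, which removes multiplicity theory from the argument. Other debts are noted where they occur.

Section~\ref{sec:euler} deals with the Euler characteristic formula and is not used afterwards. Section~\ref{sec:stable} contains the calculation for stable maps. In Section~\ref{sec:dis} the hypothesis on $\mu_I^*$ is turned into a statement about critical points, and in Section~\ref{sec:equi} we prove the equisingularity theorem. We end with some remarks, including one on the converse.

\section{Quasi-Milnor fibrations and cyclic covers}
\label{sec:euler}
Let $h$ be holomorphic on an open set $U\subseteq\C^n$, and give $V=h^{-1}(0)$ a Whitney stratification with connected strata. Let $B$ be an open ball with $\overline B\subset U$.

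\begin{definition}[\cite{houston}]
The function $h$ is a {\em quasi-Milnor fibration} if only finitely many strata meet $\overline B$, all are transverse to $\partial B$, and some disc $D$ about $0$ contains only finitely many critical values of $h|B$ and no further critical values of $h|\partial B$. Its {\em special fibre} is $\SF=V\cap B$. Its {\em general fibre} is $\GF=h^{-1}(c)\cap B$ for a regular value $c\in D$.
\end{definition}
For a stratum $X$ of $\SF$, write $\Cl(X)$ for its closure in $B$ and $\TMF_X$ for the Milnor fibre of $h$ restricted to a normal slice to $X$.

For $A\subseteq U$ put
\[
\widehat A=\{(x,z)\in A\times\C : h(x)=e^z\}.
\]
This is the infinite cyclic cover of $A\setminus V$ familiar from the definition of nearby cycles. An inclusion that is a homotopy equivalence after $V$ is removed lifts to a homotopy equivalence of covers. If $h$ fibres $A\setminus V$ over a punctured disc, then $\widehat A$ fibres over a half-plane and so has the homotopy type of the fibre.

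Triangulate $\overline B$ compatibly with the strata \cite{goresky}, and subdivide so that $K=V\cap\overline B$ is a full subcomplex. For an open simplex $\sigma$ of $K$ let $W_\sigma$ be its open star in $\overline B$, and let $W$ be the union of these stars.

\begin{lemma}
\label{stars}
We have $H^*(\widehat W)\cong H^*(\GF)$. If $\sigma$ lies in the stratum of $V$ that induces $X$, then $H^*(\widehat W_\sigma)\cong H^*(\TMF_X)$.
\end{lemma}
\begin{proof}
We compute $\varinjlim H^*(\widehat A)$, over the neighbourhoods $A$ of $K$ in $\overline B$, with two bases of neighbourhoods. Shrinking $W$ linearly towards $K$ gives $H^*(\widehat W)$. The tubes $\overline B\cap\{|h|<\delta\}$ give $H^*(\GF)$, by Ehresmann's theorem for manifolds with boundary.

Now take the limit over the neighbourhoods of a point $x\in\sigma$. Shrinking $W_\sigma$ linearly towards $x$ gives $H^*(\widehat W_\sigma)$. By Thom's first isotopy lemma and the transversality of $\partial B$, the pair $(U,V)$ is a product along the stratum near $x$, with $\overline B$ corresponding to a ball or half-ball in the stratum. Hence the limit is unchanged if we use neighbourhoods of $x$ in $U$, or in a normal slice. Milnor tubes in the slice give $H^*(\TMF_X)$.
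\end{proof}

\begin{theorem}[\cite{houston} Theorem 2.8]
For a quasi-Milnor fibration,
\[
\chi(\GF)-\chi(\SF)=\sum_X\widetilde\chi(\TMF_X)\,\chi\bigl(\Cl(X),\Cl(X)\setminus X\bigr),
\]
where $X$ runs over the strata of $\SF$ and $\widetilde\chi=\chi-1$.
\end{theorem}
\begin{proof}
The open sets $\widehat W_v$, for $v$ a vertex of $K$, cover $\widehat W$. Several of them intersect in $\widehat W_\sigma$ if their vertices span a simplex $\sigma$ of $K$, and in the empty set otherwise. Thus, by Mayer--Vietoris,
\[
\chi(\widehat W)-\chi(K)=\sum_\sigma(-1)^{\dim\sigma}\,\widetilde\chi(\widehat W_\sigma).
\]
Apply Lemma~\ref{stars} and group the simplices by stratum. The isotopy lemma gives a collar of $\partial B$ respecting the strata, so removing $\partial B$ from a closed union of strata of $K$ preserves its homotopy type. Hence $\chi(K)=\chi(\SF)$, and the signs belonging to $X$ add up to $\chi(\Cl(X))-\chi(\Cl(X)\setminus X)$.
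\end{proof}

\section{Stable maps and resultants}
\label{sec:stable}
From now on corank $1$ means corank at most $1$. For $m\ge0$ consider
\[
P(z)=z^{m+1}+\sum_{i=0}^{m-1}u_iz^i,\qquad Q(z)=\sum_{i=0}^mv_iz^i
\]
and their resultant $R_m(u,v)=\prod_{P(z)=0}Q(z)$, a reduced polynomial on $\C^{2m+1}$. Thus $R_0=v_0$ defines a smooth sheet and $R_1=v_0^2+u_0v_1^2$ defines the cross-cap.

Let $g$ be a reduced equation for the image of a stable corank $1$ multi-germ from $\C^d$ to $(\C^{d+1},p)$. Let $X$ be the stratum of $p$, that is, the set of points with the same stable type. By Morin's normal form \cite{morin}, the image of each branch is the product of some $\{R_m=0\}$ with a smooth factor. By Mather's criterion \cite{mather}, these smooth factors are in general position. Hence there are coordinates $(w_0,w_1,\dots,w_r)$ centred at $p$, each $w_i$ being a group of variables, such that
\begin{equation}
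\label{normal}
g=R_{m_1}(w_1)\cdots R_{m_r}(w_r),\qquad X=\{w_1=\dots=w_r=0\}.
\end{equation}
We have absorbed a unit into $w_1$, which is possible because $R_m$ is homogeneous of degree $m+1$ in $v$.

\begin{lemma}
\label{stable}
In this situation,
\begin{enumerate}
\item every vector in $T_pX$ extends to a holomorphic vector field annihilating $g$;
\item every covector at $p$ vanishing on $T_pX$ is a limit of covectors $c_\nu\,dg(p_\nu)$ with $c_\nu\in\C$ and $p_\nu\to p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is clear from (\ref{normal}). For (ii), let $\ell=\sum\alpha_iu_i+\sum\beta_iv_i$ have all its coefficients non-zero. We shall find points $w(s)$, tending to $0$ with $s$, such that $R_m(w(s))\neq0$ and
\begin{equation}
\label{limit}
s^2\,d\log R_m(w(s))=\ell\qquad\text{for small }s\ne0.
\end{equation}
Adding these equations over the factors in (\ref{normal}) proves (ii) for a dense set of covectors. This suffices, as the set of limits is closed.

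Take $a_0,\dots,a_m$ with sum zero and non-zero $b_1,\dots,b_{m+1}$, and put
\[
P_0=1,\qquad P_1=z-a_0,\qquad P_{j+1}=(z-a_j)P_j+b_jP_{j-1}\quad(1\le j\le m).
\]
Let $P=P_{m+1}$ and $Q=b_{m+1}P_m$. Euclid's algorithm recovers $(a,b)$ from $(P,Q)$, so these are coordinates on an open subset of $\C^{2m+1}$. The recurrence gives
\[
\prod_{P_{j+1}(z)=0}P_j(z)=\pm\prod_{P_j(z)=0}P_{j+1}(z)=\pm\,b_j^{\,j}\prod_{P_j(z)=0}P_{j-1}(z),
\]
and so $R_m=\pm\prod_{j=1}^{m+1}b_j^{\,j}$. Comparing coefficients, we have $v_m=b_{m+1}$ and, if $m\geq1$, $u_{m-1}=\sum_{j=1}^mb_j-\frac12\sum_{j=0}^m a_j^2$.

Give each $a_j$ weight $1$ and each $b_j$ weight $2$. Then $u_{m-1}$ and $v_m$ have weight $2$, while the other $u_i$ and $v_i$ have greater weight. Up to a term depending only on $s$, the value of $\log R_m-s^{-2}\ell$ at $(sa,s^2b)$ is therefore
\[
\sum_{j=1}^{m+1}j\log b_j-\beta_mb_{m+1}-\alpha_{m-1}\Bigl(\sum_{j=1}^mb_j-\frac12\sum_{j=0}^ma_j^2\Bigr)+s\,\Psi(a,b,s),
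\]
where $\Psi$ is a polynomial and the $\alpha$ term is absent if $m=0$. For $s=0$ this function has a critical point at
\[
a=0,\qquad b_j=j/\alpha_{m-1}\quad(j\le m),\qquad b_{m+1}=(m+1)/\beta_m.
\]
It is non-degenerate, since $\sum a_j^2$ is non-degenerate on $\sum a_j=0$. By the implicit function theorem it continues to a critical point $(a(s),b(s))$. The point $w(s)$ with coordinates $(sa(s),s^2b(s))$ satisfies (\ref{limit}).
\end{proof}

\begin{remark}
Part (ii) takes the place of the non-triviality of complex links used in \cite[Section~4]{families}. The evaluation of a resultant by a three-term recurrence is due to Schur, see \cite[Section~6.71]{szego}.
\end{remark}

\section{Disentanglements and critical points}
\label{sec:dis}
Put $N=n+1$, and let $f:(\C^n,0)\to(\C^N,0)$ be a corank $1$ germ that is stable away from the origin. A {\em disentanglement} $\Dis(f)$ is the part of the image of a stable perturbation of $f$ lying in a small ball.

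There is a dense open set of $k$-planes $H$ through $0$, which we call {\em generic for $f$}, with the following properties. Away from $0$, the plane $H$ is transverse to the strata of the image of $f$. The Betti numbers of $\Dis(f)\cap H$, with the disentanglement taken transverse to $H$, do not depend on the choices made. See Corollary~4.2 and Lemma~7.8 of \cite{damon}.

\begin{definition}[\cite{houston}]
For $1\le k\le N$ we put $\mu_I^k(f)=b_{k-1}(\Dis(f)\cap H)$, where $H$ is a $k$-plane generic for $f$.
\end{definition}

Call a critical point of a function {\em outer} if the function does not vanish there. The theory of these invariants starts from the following result of Siersma, which we state as it applies to images and their sections; see \cite[Theorem~1.4]{mond} and \cite[Section~4]{damon}.

\begin{theorem}[\cite{siersma} Theorem 2.3]
\label{count}
Let $H$ be a $k$-plane generic for $f$. Let $f_\lambda$ be a deformation of $f$ with finitely many parameters, and $g_\lambda$ the induced deformation of the reduced equation of its image. For a sufficiently small ball $B$, and then all sufficiently small $\lambda$, the function $g_\lambda|H\cap B$ has finitely many outer critical points. Its zero set has the homotopy type of a wedge of $(k-1)$-spheres, whose number is the sum of the Milnor numbers of these points.
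\end{theorem}

\begin{definition}[\cite{polar}]
A one-parameter unfolding $F(x,t)=(f_t(x),t)$ of $f$ is {\em good} if it has a finite representative such that, for every $t$, we have $f_t^{-1}(0)=\{0\}$ and $f_t$ is stable at every $y\ne0$.
\end{definition}
Fix a good unfolding $F$. Let $g(y,t)=g_t(y)$ be a reduced equation for its image $V$, and let $T=\{y=0\}\subset V$ be the parameter axis. The finitely many stable types form an analytic Whitney stratification of $V\setminus T$, see \cite[Section~6]{polar}. Near each point of $V\setminus T$ the unfolding is trivial, by stability. So $t$ is a submersion on each stratum, and its level sets there are the strata of $f_t$.

The next lemma follows the conservation argument of \cite[Theorem~2.6]{gn1}, of which we need only the easy half.

\begin{lemma}
\label{outer}
Suppose that $\mu_I^k(f_t)$ is constant. Then, for a residual set of $k$-planes $H$, there is a ball $B$ such that $g_t|H\cap B$ has no outer critical points for any small $t$.
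\end{lemma}
\begin{proof}
Choose a countable dense set $\Lambda$ of values of $t$, containing $0$, and take $H$ generic for every $f_t$ with $t\in\Lambda$. Put $f_{t,\lambda}=f_t+\lambda$, where $\lambda$ ranges over the polynomial maps up to a fixed large degree. For each small $t$, the transversality theorem shows that $f_{t,\lambda}$ is stable, with strata transverse to $H$, for almost all small $\lambda$. Choose $B$ for this deformation of $f$ as in Theorem~\ref{count}.

Suppose that $t\in\Lambda$ is small and that $g_t|H\cap B$ has an outer critical point $y$. Take a ball $B'\subset B$ about $0$, small enough for the germ $f_t$ and with $y\notin\overline{B'}$. For suitable very small $\lambda$, the image of $f_{t,\lambda}$ is a disentanglement of $f$ in $B$. As $f_t^{-1}(0)=\{0\}$, it is also a disentanglement of $f_t$ in $B'$. The critical point $y$ is isolated, so it persists: $g_{t,\lambda}|H$ has an outer critical point in $B\setminus\overline{B'}$. Theorem~\ref{count} now gives $\mu_I^k(f)>\mu_I^k(f_t)$, a contradiction.

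An outer critical point for any other small $t$ would likewise persist to nearby values in $\Lambda$, so there is none.
\end{proof}

\section{Equisingularity of the image}
\label{sec:equi}
We keep the notation of the last section. Given a basis $e_1,\dots,e_N$ of $\C^N$, let $H_k$ be the span of $e_1,\dots,e_k$, with $H_0=0$. Define $M$ by $Me_1=0$ and $Me_k=e_{k-1}$. Then
\begin{equation}
\label{span}
y,My,\dots,M^{N-1}y\ \text{ span }H_k\quad\text{whenever }y\in H_k\setminus H_{k-1}.
\end{equation}
Write $\partial_yg$ for the differential of $g_t$, and define $q=(q_0,\dots,q_{N-1})$ by
\[
q_j(y,t)=\partial_yg(y,t)\cdot M^jy .
\]

Our first estimate does not involve the image Milnor numbers. Its use of a resolution follows Pham's proof of the Thom condition in \cite{hl}.

\begin{lemma}
\label{local}
For a residual set of bases, every point $p\ne0$ of $V$ close enough to $0$ has a neighbourhood in $\C^{N+1}$ on which $|\partial_tg|\le C_p|q|$ for some constant $C_p$.
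\end{lemma}
\begin{proof}
Blow up $T$ and then take an embedded resolution of the total transform of $V$ \cite{hironaka}. This gives a proper surjection $\pi$ from a manifold $Z$ onto a neighbourhood of $0$. The map $\rho=[y]:Z\to\PP^{N-1}$ is holomorphic, and the zero set of $g\circ\pi$ has finitely many components, which are smooth and cross normally. We omit $\pi$ when pulling back functions.

By Sard's theorem, for a residual set of bases the following hold for $1\le k\le N$:
\begin{enumerate}
\item away from $0$, the plane $H_k$ is transverse to the strata of the image of $f$;
\item $\rho|E$ is transverse to $\PP(H_k)$ for every intersection $E$ of one or more components.
\end{enumerate}
The holomorphic function $t$ on the closed submanifold $E\cap\rho^{-1}\PP(H_k)$ has only finitely many critical values above a compact neighbourhood of $0$. Shrinking the neighbourhood, we may assume that it has no non-zero critical value.

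First let $p=(y,0)$, with $y\in H_k\setminus H_{k-1}$, and let $X$ be its stratum. By (i), and because $t|X$ is a submersion, $T_pX$ and $H_k\times0$ together span $\C^{N+1}$. By Lemma~\ref{stable}(i) and (\ref{span}), near $p$ the field $\partial_t$ is thus a holomorphic combination of the fields $(M^jy,0)$ and of fields annihilating $g$. So $\partial_tg$ lies in the ideal generated by the $q_j$, and the estimate follows.

Now let $t(p)\ne0$. We make the same argument at each point $\zeta\in\pi^{-1}(p)$. Near $\zeta$ write $y=r\hat y$, where $\hat y$ is a lift of $\rho$ to $\C^N\setminus\{0\}$, and let $\hat y(\zeta)\in H_k\setminus H_{k-1}$. Choose coordinates at $\zeta$ with $g=x_1^{\gamma_1}\cdots x_c^{\gamma_c}$, all $\gamma_i>0$, and put $E=\{x_1=\dots=x_c=0\}$. Since $T\subset V$, the function $r$ is a unit times a monomial in $x_1,\dots,x_c$. For $\delta=\partial/\partial x_i$ with $i>c$, it follows that $\delta g=0$ and that $\delta r/r$ is holomorphic. By the chain rule the covector $\omega=(r\,\partial_yg,\partial_tg)$ satisfies
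\[
\omega\cdot(M^j\hat y,0)=q_j,\qquad
\omega\cdot\Bigl(\delta\hat y+\frac{\delta r}{r}\,\hat y,\ \delta t\Bigr)=\delta g=0 .
\]
At $\zeta$ the vectors of the first kind span $H_k\times0$. Modulo this subspace, those of the second kind are the vectors $(\delta\hat y,\delta t)$, with $\delta$ running through a basis of $T_\zeta E$. By (ii), the map $T_\zeta E\to\C^N/H_k$ given by $\delta\mapsto\delta\hat y$ is onto. Its kernel is the tangent space to $E\cap\rho^{-1}\PP(H_k)$, on which $dt\ne0$. Hence the two kinds of vector together span $\C^{N+1}$.

So $(0,1)$ is a holomorphic combination of them near $\zeta$. Applying $\omega$ shows that $\partial_tg$ lies in the ideal generated by the $q_j$ there. As $\pi$ is proper and surjective, finitely many of the resulting estimates give one near $p$.
\end{proof}

The next lemma carries the estimate to the origin.

\begin{lemma}
\label{max}
Let $\Delta\subset\C^{N+1}$ be an open ball. Let $\varphi$ and $q$ be holomorphic near $\overline\Delta$, with values in $\C$ and $\C^N$ respectively. If $|\varphi|\le C|q|$ on $\partial\Delta$, then $|\varphi|\le C|q|$ on $\Delta$.
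\end{lemma}
\begin{proof}
Given $p\in\Delta$, let $\Gamma$ be an irreducible component through $p$ of the analytic set $\Delta\cap\{q=q(p)\}$. It has positive dimension, so it is not compact and its closure meets $\partial\Delta$. By the maximum principle, $|\varphi|$ attains its maximum over $\overline\Gamma$ at some $p'\in\partial\Delta$. Thus
$|\varphi(p)|\le|\varphi(p')|\le C|q(p')|=C|q(p)|$.
\end{proof}

We can now prove the equisingularity theorem.

\begin{theorem}[\cite{houston} Theorem 7.9]
\label{main}
Let $F$ be a good one-parameter unfolding of a corank $1$ germ $f:(\C^n,0)\to(\C^{n+1},0)$ with an isolated instability. Suppose that $\mu_I^1(f_t),\dots,\mu_I^{n+1}(f_t)$ are constant. Then, near $0$, the axis $T$ and the stable types in $V\setminus T$ form a Whitney stratification of the image $V$. In particular, $V$ is Whitney equisingular along $T$.
\end{theorem}
\begin{proof}
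Choose a basis for which Lemma~\ref{local} holds and every $H_k$ is as in Lemma~\ref{outer}. Let $(y,t)$ be a point near $0$ outside $V$. Then $y\ne0$, so $y\in H_k\setminus H_{k-1}$ for some $k$. If $q(y,t)=0$, then by (\ref{span}) $y$ is an outer critical point of $g_t|H_k$, which is excluded. So $q$ has no zeros outside $V$.

Together with Lemma~\ref{local}, this bounds $|\partial_tg|$ by a multiple of $|q|$ near each point of a small sphere about $0$ in $\C^{N+1}$. By compactness one constant serves for the whole sphere, and by Lemma~\ref{max} it serves for the ball. From the definition of $q$ we obtain a constant $C$ such that, throughout the ball,
\begin{equation}
\label{wg}
|\partial_tg|\le C\,|y|\,|\partial_yg| .
\end{equation}

Now let $p=(y,t)$ lie in the ball and in a stratum $X$ of $V\setminus T$. Let $(\xi,\tau)$ be a covector vanishing on $T_pX$. By Lemma~\ref{stable}(ii) it is a limit of multiples of $dg$ at points tending to $p$, so (\ref{wg}) gives $|\tau|\le C|y||\xi|$. Taking the supremum over such covectors of unit length, we find
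\[
\dist(\partial_t,T_pX)\le C|y|=C\dist(p,T).
\]
This is Verdier's condition $(w)$ for the pair $(X,T)$. For analytic strata it implies Whitney's conditions (a) and (b), by \cite[Th\'eor\`eme~1.5]{verdier}.
\end{proof}

\section{Concluding remarks}
Excellence of the unfolding, which both earlier proofs establish first, is here a consequence. Along a one-dimensional stratum $(y(s),t(s))$ tending to $0$, the last inequality would give $|y'(s)|\le C'|y(s)|$. This is impossible, because $y'$ vanishes to lower order than $y$.

The converse of Theorem~\ref{main} is a separate result, proved in \cite{houston} for $n=3$ and in \cite{gn2} in general. It too can be obtained without computing any Euler characteristic, although for this we rely on the literature. For $k\le n$ the numbers $\mu_I^k(f_t)$ are determined by the relative polar multiplicities of $g_t$ (see \cite[Section~7]{houston} and \cite[Section~4]{families}), and these are constant along a Whitney stratum by \cite[Theorem~6.3]{gg}. For $k=n+1$, a Whitney stratification of $V$ satisfies Thom's $a_g$ condition \cite{parusinski}. This rules out outer critical points of $g_t$ near $0$, since at such a point $dg$ is a non-zero multiple of $dt$. By Theorem~\ref{count} the $n$th Betti number of the image of $f_t$ is then zero, and by \cite[Theorem~2.6]{gn1} this Betti number equals $\mu_I^{n+1}(f)-\mu_I^{n+1}(f_t)$.

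Finally, apart from the existence of stable perturbations and of the stratification by stable type, the corank hypothesis was used only in Lemma~\ref{stable}. It would be interesting to have an equally direct proof of part (ii) of that lemma for stable germs of higher corank.

\end{document}
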